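\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial_B}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lm}[thr]{Lemma}
\newtheorem{pr}[thr]{Proposition}
\newtheorem{co}[thr]{Corollary}

\begin{document}
\title[Norms and symplectic classes on $S^1\times N$]{Norms and symplectic classes on $S^1\times N$: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We simplify the proofs of two theorems of Vidussi on symplectic $4$-manifolds $S^1\times N$. The first says that a face of the Thurston unit ball of $N$ lies in a face of the Alexander unit ball. We obtain it by inserting a cutoff function in Taubes' integration by parts, without Donaldson's symplectic submanifolds or Kronheimer's genus bound. The second says that a class of positive square can satisfy Taubes' constraints and still contain no symplectic form. We prove it independently of the first and without the Thurston norm. The example is the mapping torus of a product of two Dehn twists, and the obstruction is that the roots of $4s^2+7s+4$ are not algebraic integers.

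\section{Introduction}

All $3$-manifolds in this paper are closed, connected and oriented. McMullen \cite{Mc} showed that the Alexander norm of a $3$-manifold with $b_1>1$ is at most its Thurston norm. In \cite{V}, Vidussi recovered this inequality from Seiberg--Witten (SW) theory and went on to prove two new results.

\begin{thr}[Vidussi]\label{faces}
Suppose that $N$ is irreducible, $b_1(N)>1$, and $S^1\times N$ is symplectic. Then some top-dimensional face $F_T$ of the Thurston unit ball lies in a face $F_A$ of the Alexander unit ball.
\end{thr}

As usual, the statement includes the degenerate case in which both norms vanish identically and the two balls share their one ``face at infinity''.

\begin{thr}[Vidussi]\label{cone}
There are infinitely many symplectic manifolds $S^1\times N$ carrying an integral class $\alpha$ which has positive square and satisfies Taubes' constraints, but is not the class of any symplectic form.
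\end{thr}

Theorem \ref{cone} refutes a conjecture of Li and Liu \cite{LL}.

In \cite{V}, Theorem \ref{faces} is proved by applying Kronheimer's refined adjunction inequality \cite{Kr} to a symplectic surface supplied by Donaldson's theorem \cite{Do}. Theorem \ref{cone} is deduced from the resulting equality of norms, using a $17$-crossing link that Dunfield \cite{Du} found by computer, and gluing formulae for both norms. Friedl and Vidussi later proved that a symplectic form on $S^1\times N$ forces $N$ to fiber \cite{FV2,FV3}. This also gives the equality of norms, but it rests on geometrization together with Agol's virtual fibering criterion or the separability theorems of Agol and Wise.

We will prove the two theorems separately. Both proofs take as known the theorems of McMullen, Taubes and Meng--Taubes recalled in Sections \ref{norms} and \ref{basic}.

For Theorem \ref{cone} no other deep result is needed, and Section \ref{sympl} can be skipped. The obstruction we use, Taubes' theorem in finite covers, is due to Friedl and Vidussi \cite{FV1}. The idea of choosing a monodromy that the Alexander polynomial cannot see comes from the arguments of McMullen and Dunfield on braid representations (see \cite[Section 2]{Du}). Pairs of separating twists with this property were studied by Suzuki \cite{Su} and Church--Pixton \cite{CP}. Our contribution is an example in which one count of four intersection points both verifies the constraints and produces the obstruction.

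For Theorem \ref{faces} we still need Gabai's foliations, as \cite{Kr} does. We use them through the standard embedding of $N$ in a closed symplectic manifold \cite{KM}, a result which does not concern symplectic forms on $S^1\times N$. The link with such forms is one estimate, proved in full in Section \ref{sympl}. It combines the long periodic necks of \cite{Kr} with the computation of \cite{Ta1,Ta2}. Kutluhan and Taubes \cite{KT} used Taubes' perturbation for a related purpose, in Floer homology and under a monotonicity hypothesis. We need neither of these, and we take no limits of solutions.

\section{Alexander and Thurston norms}\label{norms}

Let $b_1(N)>1$ and put $H=H_1(N;\Z)/\mathrm{Tor}$. Write the Alexander polynomial as $\Delta_N=\sum_{h\in H}a_h h\in\Z[H]$, normalized to be symmetric. The Alexander norm of $\phi\in H^1(N;\R)$ is
\[
\|\phi\|_A=2\max\{\phi(h): a_h\neq0\},
\]
or $0$ if $\Delta_N=0$. The Thurston norm $\|\phi\|_T$ of an integral class is the minimum of $\sum_i\max(0,-\chi(S_i))$ over embedded surfaces $\coprod S_i$ dual to $\phi$. It extends to a seminorm on $H^1(N;\R)$ \cite{Th2}.

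For a character $\chi\colon H\to\C^*$, let $\C_\chi$ be the corresponding local system of rank one. For $s\in\C^*$ and integral $\phi$, we write $s^\phi$ for the local system of the character $h\mapsto s^{\phi(h)}$.

\begin{thr}[McMullen \cite{Mc}]\label{mc}
Let $b_1(N)>1$.
\begin{enumerate}
\item $\|\cdot\|_A\le\|\cdot\|_T$.
\item A nontrivial character $\chi$ of $H$ is a zero of $\Delta_N$ if and only if $H_1(N;\C_\chi)\ne0$.
\end{enumerate}
\end{thr}

Part (2) is the evaluation at $\chi$ of \cite[Theorem 5.1]{Mc}, which says that the Alexander ideal is $\Delta_N$ times the square of the augmentation ideal.

\section{Basic classes and finite covers}\label{basic}

Let $X$ be a closed oriented $4$-manifold with $b^+>1$. A spin$^c$ structure with nonzero SW invariant is called basic, and so is its first Chern class. For a basic structure the equations
\begin{equation}\label{sw}
D_A\Phi=0,\qquad F_A^+=q(\Phi)+\eta
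\end{equation}
have a solution for every metric and every imaginary self-dual form $\eta$. Here $A$ is a connection on the determinant line, and the normalizations are those of \cite{Mo}. If $\kappa$ is a basic class, so is $-\kappa$.

\begin{thr}[Taubes \cite{Ta1,Ta2}]\label{taubes}
Let $\omega$ be a symplectic form on $X$ with canonical class $K$. There is a spin$^c$ structure with $c_1=K$ and invariant $\pm1$, and every other basic structure has $c_1\cdot[\omega]<K\cdot[\omega]$.
\end{thr}

A class $\alpha\in H^2(X;\R)$ \emph{satisfies Taubes' constraints} if $K\cdot\alpha\ge|\kappa\cdot\alpha|$ for all basic classes $\kappa$, with strict inequality unless $\kappa=\pm K$. The class $[\omega]$ does so.

Let $\theta$ be the coordinate on $S^1=\R/\Z$. A class in $H^2(S^1\times N;\R)$ has the form $[d\theta]\wedge\phi+\psi$, with $\phi$ and $\psi$ pulled back from $N$. We call $\phi$ its \emph{K\"unneth component}. The square of the class is $2\phi\cdot\psi$, and its product with $\kappa\in H^2(N)$ is $\kappa\cdot\phi$. When a symplectic form is given, we orient $N$ so that the product orientation is the symplectic one. Note that $b^+(S^1\times N)=b_1(N)$.

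\begin{thr}[Meng--Taubes \cite{MT}; see also \cite{OT}]\label{mt}
Let $b_1(N)>1$. The basic structures of $S^1\times N$ are pulled back from $N$. Up to sign, $a_h$ is the sum of the invariants of those whose Chern class is Poincar\'e dual in $N$ to $2h$ modulo torsion.
\end{thr}

The last two theorems give at once:

\begin{co}\label{vertex}
Let $b_1(N)>1$, and let $\omega$ be a symplectic form on $S^1\times N$ with K\"unneth component $\phi$. Then $K$ is pulled back from $N$. On the support of $\Delta_N$, the function $\phi$ attains its maximum only at $h=\frac12PD(K)$, and there $a_h=\pm1$.
\end{co}

The next statement is a form of the monicness obstruction of \cite{FV1}.

\begin{co}\label{integer}
Suppose in addition that $\phi$ is integral. Let $V$ be a complex local system on $N$ with finite holonomy group. If $H_1(N;V\otimes s^\phi)\ne0$, then $s$ is an algebraic integer.
\end{co}

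\begin{proof}
We may assume that $s$ is not a root of unity. Let $p\colon Y\to N$ be a finite connected cover on which $V$ is trivial. By transfer, $b_1(Y)>1$, $p^*\phi\neq0$, and $H_1(Y;s^{p^*\phi})\neq0$. Write $\Delta_Y=\sum a'_hh$. By Theorem \ref{mc}(2), $s$ is a root of $\sum a'_hz^{p^*\phi(h)}\in\Z[z^{\pm1}]$. This polynomial has leading coefficient $\pm1$, by Corollary \ref{vertex} applied to the pullback of $\omega$ to $S^1\times Y$.
\end{proof}

\section{Symplectic $S^1\times N$ and long necks}\label{sympl}

In this section we prove Theorem \ref{faces}. Let $\omega$ be a symplectic form on $S^1\times N$, with canonical class $K$ and K\"unneth component $\phi$. Fix a compatible almost complex structure $J$ and the associated metric. Let $A_0$ be the canonical connection on $K^{-1}$. Pull all these data back to $\R\times N$, where they are periodic.

We recall the local form of the SW equations on a symplectic manifold \cite{Ta1,HT}. Over an open subset of $\R\times N$, any spin$^c$ structure has positive spinor bundle $E\oplus(\Lambda^{0,2}\otimes E)$ for some line bundle $E$. Write $\Phi=2(u,v)$ and $A=A_0+2B$, with $B$ a connection on $E$. For a constant $r$, take
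\begin{equation}\label{eta}
\eta=F_{A_0}^+-ir\omega .
\end{equation}
Define the function $k$ by $iF_B\wedge\omega=k\,d\mathrm{vol}$. Then \eqref{sw} becomes
\begin{equation}\label{swj}
\db u=-\db^*v,\qquad F_B^{0,2}=\bar uv,\qquad k=r-|u|^2+|v|^2 .
\end{equation}
We also have the standard identities
\begin{equation}\label{ids}
\nabla_B^*\nabla_Bu=2\db^*\db u+ku,\qquad \db\db u=F_B^{0,2}u+T(\nabla_Bu),
\end{equation}
where $T$ is a tensor determined by the Nijenhuis tensor of $J$.

\begin{lm}\label{local}
There is $r>0$, depending only on $\omega$ and $J$, such that every solution of \eqref{swj} on an open set $U\subset\R\times N$ and every real $\rho\in C_c^\infty(U)$ satisfy
\[
\int\rho^2\,iF_B\wedge\omega\ \ge\ -\int|d\rho|^2(|u|^2+|v|^2).
\]
\end{lm}

\begin{proof}
Write $\approx$ for equality up to an error bounded by a universal constant times $\int|\rho\nabla_Bu|\,|d\rho|\,(|u|+|v|)$. Take the real inner product of the first identity in \eqref{ids} with $\rho^2u$ and integrate by parts. Using \eqref{swj} and then the second identity, we get
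\begin{align*}
\int\rho^2\bigl(|\nabla_Bu|^2-k|u|^2\bigr)
&\approx2\int\rho^2|\db u|^2=-2\int\langle\rho^2\db u,\db^*v\rangle\\
&\approx-2\int\rho^2\langle\db\db u,v\rangle\\
&=-2\int\rho^2\bigl(|u|^2|v|^2+\langle T(\nabla_Bu),v\rangle\bigr).
\end{align*}
The tensor $T$ is bounded, by periodicity. Apply $xy\le\varepsilon x^2+y^2/4\varepsilon$, with $x=|\rho\nabla_Bu|$, to the last term and to the errors. Absorbing the terms $\varepsilon x^2$ on the left gives
\begin{equation}\label{absorb}
\int\rho^2\bigl(2|u|^2|v|^2-k|u|^2\bigr)\le C_0\int\Bigl(\rho^2|v|^2+|d\rho|^2(|u|^2+|v|^2)\Bigr),
\end{equation}
where $C_0>0$ depends only on $\sup|T|$, and not on $r$. On the other hand, the third equation in \eqref{swj} gives
\[
rk+\bigl(2|u|^2|v|^2-k|u|^2\bigr)=(r-|u|^2)^2+|u|^2|v|^2+r|v|^2\ \ge\ r|v|^2 .
\]
Take $r=C_0$, multiply by $\rho^2$, integrate, and use \eqref{absorb}.
\end{proof}

The lemma shows that $\omega$ also constrains the basic classes of other $4$-manifolds that contain $N$.

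\begin{pr}\label{neck}
Let $X$ be a closed oriented $4$-manifold with $b^+>1$ which contains $N$ as a separating hypersurface, and suppose that $H^2(X;\R)\to H^2(N;\R)$ is onto. If $c$ is a basic class of $X$, then its restriction $c_N$ to $N$ satisfies $|c_N\cdot\phi|\le K\cdot[\omega]$.
\end{pr}

\begin{proof}
For an integer $n\geq 3$, cut $X$ along $N$ and form
\[
X_n=X_-\cup([0,n]\times N)\cup X_+\cong X,
\]
labelling the two sides so that the orientations agree. On the neck $[0,n]\times N$ we have the periodic metric, the form $\omega$, and the perturbation \eqref{eta} with $r$ as in Lemma \ref{local}. Extend all three over $X_\pm$. By periodicity, the same extensions serve for every $n$. The extension $\Omega$ of $\omega$ can be taken closed: by surjectivity, near an end of the neck $\omega=\nu+d\lambda$ for a closed form $\nu$ defined on all of $X$, and we cut off $\lambda$. We do not require $\Omega$ to be nondegenerate.

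We compute $c\cdot[\Omega]$ in two ways. First, represent $c$ by a closed form which is independent of $n$ on $X_\pm$ and is pulled back from $N$ on the neck. This gives
\begin{equation}\label{top}
c\cdot[\Omega]=n\,c_N\cdot\phi+O(1).
\end{equation}

Second, since $c$ is basic, \eqref{sw} has a solution on $X_n$. The usual maximum principle \cite{Mo} bounds $\sup|\Phi|$ in terms of the suprema of $|\eta|$ and of the absolute value of the scalar curvature. Hence $|\Phi|$ and $|F_A^+|$ are bounded independently of $n$, and
\[
\int_{X_n}|F_A|^2=2\int_{X_n}|F_A^+|^2-4\pi^2c^2=O(n).
\]
Choose $\rho\colon X_n\to[0,1]$ supported in $(0,n)\times N$ and equal to $1$ on $[1,n-1]\times N$, with $|d\rho|$ bounded independently of $n$. Both $1-\rho^2$ and $d\rho$ are supported in a set of bounded volume. Therefore $\int(1-\rho^2)\,iF_A\wedge\Omega=O(\sqrt n)$ by Cauchy--Schwarz, and $\int\rho^2\,iF_B\wedge\omega\ge-O(1)$ by Lemma \ref{local}. It follows that
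\begin{align*}
2\pi\,c\cdot[\Omega]&=\int\rho^2\,iF_{A_0}\wedge\omega+2\int\rho^2\,iF_B\wedge\omega+O(\sqrt n)\\
&\ge-2\pi n\,K\cdot[\omega]-O(\sqrt n).
\end{align*}
Compare with \eqref{top}, divide by $n$, and let $n\to\infty$. We obtain $c_N\cdot\phi\ge-K\cdot[\omega]$. The same argument applies to $-c$.
\end{proof}

Suitable manifolds $X$ are provided by two known results.

\begin{thr}[Gabai {\cite[Theorem 5.5]{Ga}}; see \cite{OS} for this form]\label{gabai}
If $N$ is irreducible and $\zeta\in H^1(N;\Z)$ has $\|\zeta\|_T>0$, then $N$ has a smooth cooriented taut foliation $\mathcal F$ whose Euler class satisfies $|e(\mathcal F)\cdot\zeta|=\|\zeta\|_T$.
\end{thr}

\begin{thr}[\cite{ET,El,Et}; see {\cite[Proposition 15]{KM}}]\label{embed}
Let $\mathcal F$ be a smooth cooriented taut foliation of $N\ne S^1\times S^2$. Then $N$ is a separating hypersurface in a closed symplectic $4$-manifold $X$ such that $b^+(X)>1$, the map $H^2(X;\Z)\to H^2(N;\Z)$ is onto, and the symplectic form is positive on the leaves of $\mathcal F$.
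\end{thr}

The last property holds because $X$ is built by capping off the Eliashberg--Thurston form on $[-1,1]\times N$. It implies that $TX|_N$ is the sum of $T\mathcal F$ and a trivial complex line bundle, so $c_1(X)$ restricts to $e(\mathcal F)$.

\begin{proof}[Proof of Theorem \ref{faces}]
By Corollary \ref{vertex} and Theorem \ref{mc}(1),
\begin{equation}\label{chain}
K\cdot\zeta\le\|\zeta\|_A\le\|\zeta\|_T\qquad\text{for all }\zeta\in H^1(N;\R).
\end{equation}
Small closed perturbations and positive multiples of $\omega$ are symplectic, with the same canonical class $K$. Their K\"unneth components contain an open cone $\mathcal U$ around $\phi$.

Let $\zeta\in\mathcal U$ be integral. We claim that $\|\zeta\|_T\le K\cdot\zeta$. Theorem \ref{taubes} gives $K\cdot\zeta\ge0$, so we may assume $\|\zeta\|_T>0$. Take $\mathcal F$ and $X$ from Theorems \ref{gabai} and \ref{embed}. The class $c_1(X)$ is basic by Theorem \ref{taubes}, so Proposition \ref{neck} gives
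\[
\|\zeta\|_T=|e(\mathcal F)\cdot\zeta|\le K\cdot\zeta .
\]
By homogeneity and continuity, equality holds in \eqref{chain} throughout $\mathcal U$.

If $K$ is torsion, both seminorms vanish on an open set, hence everywhere. Otherwise, by \eqref{chain}, the hyperplane $\{K\cdot\zeta=1\}$ supports both unit balls and meets them in faces $F_T\subset F_A$. The face $F_T$ is top-dimensional, because it contains the intersection of the hyperplane with $\mathcal U$.
\end{proof}

\section{A class with no symplectic representative}

We deduce Theorem \ref{cone} from the following proposition, which is proved in the next section.

\begin{pr}\label{example}
For every $g\ge3$ there are a bundle $N\to S^1$ with fiber of genus $g$, a section $\gamma$, and a class $\phi\in H^1(N;\Z)$ with $\phi(\gamma)=1$, such that:
\begin{enumerate}
\item[(a)] $H_1(N;\Z)\cong\Z^{2g+1}$;
\item[(b)] $H_1(N;\C_\chi)=0$ for every character $\chi$ with $\chi(\gamma)\ne1$;
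\item[(c)] $H_1(N;V\otimes s^\phi)\ne0$ for a local system $V$ with finite holonomy group and a root $s$ of $4s^2+7s+4$.
\end{enumerate}
\end{pr}

\begin{proof}[Proof of Theorem \ref{cone}]
Take $N$ as in the proposition, and let $\phi_0$ be the class of the fibration, so that $\phi_0(\gamma)=1$. Thurston's construction \cite{Th1} gives a symplectic form $\omega_0$ on $S^1\times N$ with K\"unneth component $\phi_0$. Put
\[
\alpha=[d\theta]\wedge\phi+PD(\gamma),\qquad\text{so that}\qquad\alpha^2=2\phi(\gamma)=2.
\]

Let $t=[\gamma]$, a primitive element of $H$. By (b) and Theorem \ref{mc}(2), all zeros of $\Delta_N$ lie on the irreducible hypersurface $t=1$. Thus $\Delta_N$ is a constant times a monomial times a power of $t-1$. Being symmetric, it is supported on multiples of $[\gamma]$. By (a) there is no torsion, so each sum in Theorem \ref{mt} has at most one term. Every basic class $\kappa$, including the canonical class of $\omega_0$, is therefore a multiple of $PD(\gamma)$. Since $\phi(\gamma)=\phi_0(\gamma)$, we get
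\[
\kappa\cdot\alpha=\kappa\cdot[\omega_0]\qquad\text{for every basic class }\kappa .
\]
Hence $\alpha$ satisfies Taubes' constraints, because $[\omega_0]$ does.

The number $s=(-7\pm i\sqrt{15})/8$ in (c) is not an algebraic integer, since $s+\bar s=-7/4$. By Corollary \ref{integer}, no symplectic form has K\"unneth component $\phi$. In particular, none represents $\alpha$. Different values of $g$ give different manifolds, by (a).
\end{proof}

\section{Construction of the mapping tori}

We now prove Proposition \ref{example}.

\subsection*{The manifold}
In the torus $\C/(4\Z+4i\Z)$, let $a$ and $b$ be the counterclockwise circles of radius $3/2$ centered at $1$ and $-1$. The discs they bound overlap in two lenses, one around $0$ and one around $2$. The four points of $a\cap b$ are the corners of these lenses.

Replace small discs around $0$ and $2$, inside the lenses, by one-holed tori. Add $g-3$ more one-holed tori in the same way, outside both large discs. The result is a surface $\Sigma$ of genus $g$, on which $a$ and $b$ are separating curves.

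Let $\tau_a,\tau_b$ be the right-handed Dehn twists about $a$ and $b$, supported in thin annuli, and set
\[
f=\tau_a\tau_b,\qquad N=\Sigma\times[0,1]\,/\,(x,1)\sim(f(x),0).
\]
Let $\gamma$ be the section through a point outside both annuli. Separating twists act trivially on homology, so $H_1(N;\Z)=H_1(\Sigma;\Z)\oplus\Z\gamma$. This proves (a).

Let $\xi\in H^1(\Sigma;\Z)$ be the pullback, under the map collapsing the handles, of the class on the torus that counts horizontal winding. Define $\phi$ by
\[
\phi|_\Sigma=2\xi,\qquad\phi(\gamma)=1 .
\]

\subsection*{Twisted homology}
Let $W$ be a local system on $\Sigma$ with trivial holonomy along $a$ and $b$. Each twist $\tau$ lifts to $W$: use $\tau\times\mathrm{id}$ in a flat trivialization over its annulus, and the identity elsewhere. Composing gives a lift $\hat f$ of $f$. For $z\in\C^*$, the mapping torus of $z\hat f$ is a local system $W_z$ on $N$. It restricts to $W$ on $\Sigma$ and has holonomy $z$ along $\gamma$. As $\hat f$ acts trivially on $H_0(\Sigma;W)$, the Wang sequence gives
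\begin{equation}\label{wang}
H_1(N;W_z)\cong\operatorname{coker}\bigl(z\hat f_*-1\colon H_1(\Sigma;W)\to H_1(\Sigma;W)\bigr)\qquad(z\neq1).
\end{equation}

Let $\Gamma_a$ be the space of flat sections of $W$ along $a$. Let $i_a\colon\Gamma_a\to H_1(\Sigma;W)$ send a section to the cycle $a$ with that coefficient. Let $j_a\colon H_1(\Sigma;W)\to\Gamma_a$ be intersection with $a$, that is, the signed sum of the coefficients of a cycle at its crossings with $a$. Define $\Gamma_b,i_b,j_b$ in the same way. A twist adds a copy of its curve at each crossing. So, with the appropriate convention for the sign of a crossing,
\begin{equation}\label{pl}
\tau_{a*}=1+i_aj_a,\qquad\tau_{b*}=1+i_bj_b,\qquad j_ai_a=0,\qquad j_bi_b=0 .
\end{equation}

For $p\in a\cap b$, let $m_p\colon\Gamma_b\to\Gamma_a$ be the isomorphism which matches values at $p$, and let $\epsilon_p$ be the sign of the crossing. Then
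\begin{equation}\label{count}
j_ai_b=\sum_p\epsilon_pm_p,\qquad j_bi_a=-\sum_p\epsilon_pm_p^{-1}.
\end{equation}
For two crossings $p$ and $p'$, the map $m_p^{-1}m_{p'}$ is the holonomy of a loop running from $p$ to $p'$ along $b$ and back along $a$. In particular, \emph{the two corners of a lens have opposite signs, and their maps $m_p$ differ by the holonomy around the boundary of that lens.}

\begin{proof}[Proof of (b)]
We have $\C_\chi=W_z$, where $W=\C_\chi|_\Sigma$ and $z=\chi(\gamma)$. The system $W$ has rank one, so its holonomy is trivial along every null-homologous curve. This applies to $a$, to $b$, and to the boundaries of the lenses. The two corners of each lens therefore cancel in \eqref{count}, and $j_ai_b=0$, $j_bi_a=0$. By \eqref{pl}, $(\hat f_*-1)^2=0$. Hence $z\hat f_*-1$ is invertible for $z\ne1$, and \eqref{wang} gives the claim.
\end{proof}

\begin{proof}[Proof of (c)]
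We use a local system $Q$ of rank two for which the corners add instead. On the torus minus the small discs around $0$ and $2$, take the trivial system $\C^2$. Cut it along the part of the real segment $[0,2]$ joining the two holes, and reglue by $-1$. The holonomy around each hole is now $-1$. Extend over the two one-holed tori by sending the free generators of each to the unit quaternions $\mathbf i,\mathbf j\in SU(2)$, whose commutator is $-1$. Extend trivially over the remaining handles.

The holonomy group of $Q$ is the quaternion group of order $8$. The curve $a$ misses the cut and $b$ crosses it twice, so $Q$ is trivial along both. Let $V=Q_1$, which has the same holonomy group. Let $s$ be a root of $4s^2+7s+4$, so that
\[
s+s^{-1}=-\tfrac74,\qquad s^2+s^{-2}=\tfrac{17}{16}.
\]
Then $V\otimes s^\phi=W_s$, where $W=Q\otimes s^{2\xi}$.

The holonomy of $W$ around each lens is $-1$, so the two corners of a lens contribute equally to \eqref{count}. Let $p$ and $p'$ be the upper corners of the two lenses. They are consecutive crossings of $a$ with the separating curve $b$, so their signs are opposite. The upper arcs of $a$ and $b$ between them form a loop which misses the cut and winds once horizontally. Thus $m_{p'}=s^{\pm2}m_p$, and
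\[
(j_ai_b)(j_bi_a)=-4(m_p-m_{p'})(m_p^{-1}-m_{p'}^{-1})=4(s^2+s^{-2}-2)=-\tfrac{15}4 .
\]

Choose $0\ne w\in\Gamma_a$, and put $e_1=i_aw$ and $e_2=i_bj_be_1$. We have $j_ae_1=0$ and $j_ae_2=-\frac{15}4w\neq0$. This also forces $e_1\neq0$, so $e_1$ and $e_2$ are independent. By \eqref{pl} their span is invariant under both twists, and $\hat f_*$ acts on it by
\[
\begin{pmatrix}1&-\frac{15}4\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
This matrix has determinant $1$ and trace $-\frac74$, so its eigenvalues are $s$ and $s^{-1}$. By \eqref{wang}, $H_1(N;V\otimes s^\phi)\ne0$.
\end{proof}

\end{document}
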